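\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\p}{\partial}
\newcommand{\proofbox}{\hfill{$\Box$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Broken causal geodesics]{Rigidity of broken causal geodesics and the linear Boltzmann equation on a spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Consider particles that follow the causal geodesics of a globally hyperbolic spacetime of dimension at least three. They are emitted near one timelike curve and detected near another, which may coincide with the first or be disjoint from it. Assume that we know which emitted and detected null geodesics coincide and which intersect. We show that this determines the conformal structure of the causal diamond between the curves. The intersections of timelike geodesics then determine the metric. No lengths are measured, and conjugate points are allowed. As an application, we prove that local measurements for the linear Boltzmann equation with an unknown, almost everywhere non-zero scattering kernel determine the spacetime in the diamond: up to an isometry for massive particles, and up to a conformal diffeomorphism for massless ones. Balehowsky, Kujanp\"a\"a, Lassas and Liimatainen had stated this problem as open even for time-independent metrics.
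\smallskip

\noindent{\bf AMS classification:} 35R30, 53C50, 35Q20.
\smallskip

\noindent{\bf Keywords:} Lorentzian manifolds, broken geodesics, inverse problems, linear Boltzmann equation, disjoint data.

\section{Introduction.}
\subsection{Main result}

Let $(M,g)$ be a smooth, connected, globally hyperbolic Lorentzian manifold of dimension $1+n$, $n\geq2$. An observer sends signals from a small neighborhood of a timelike curve and records what comes back. Can the observer determine the part of $(M,g)$ that the signals visit? For non-linear equations the answer is often positive, because interacting signals create point sources in the unknown region. This was shown for waves by Kurylev, Lassas and Uhlmann \cite{KLU2}, for waves with separated sources and receivers by Feizmohammadi, Lassas and Oksanen \cite{FLO}, and for the Boltzmann equation by Balehowsky, Kujanp\"a\"a, Lassas and Liimatainen \cite{BKLL}. The last authors note that linearization at a non-zero background gives a radiative transport equation, and they state that recovering the metric from local measurements for that equation is open, even when the metric is independent of time. In this paper we solve this problem for time-dependent metrics.

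In a linear equation the signals do not interact, but they scatter off the medium, and a particle that scatters once follows a broken geodesic. Kurylev, Lassas and Uhlmann \cite{KLU1} proved that the end directions and lengths of broken geodesics determine a compact Riemannian manifold with boundary of dimension at least three. Their key idea is that a suitable family of pairwise intersecting geodesics has to focus at one point. Their method was extended to foliated Finsler manifolds in \cite{HILS}, and a variant of their problem is solved in \cite{UZ}. These results concern time-independent geometry and use the whole boundary. For Lorentzian manifolds with boundary, Larsson \cite{La} recovered the metric from broken causal geodesics together with their lengths. He also recovered the conformal class from broken null geodesics, assuming that there are no conjugate points and no refocusing.

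We now define our data. We write $x\leq y$ if $y\in J^+(x)$ and $x\ll y$ if $y\in I^+(x)$. Let $U^-,U^+\subset M$ be open, and let $\mu^\pm:[0,1]\to U^\pm$ be smooth future-directed timelike curves. Put $p^-=\mu^-(0)$ and $p^+=\mu^+(1)$. Following the geometry of \cite{FLO}, we assume that the curves are long enough in the sense that
\begin{equation}\label{long}
\mu^-(1)\notin J^-(p^+),\qquad \mu^+(0)\notin J^+(p^-).
\end{equation}
The sets $U^\pm$ may be arbitrarily thin, and they may be equal or disjoint. For a single observer, $\mu^-$ and $\mu^+$ are overlapping pieces of one curve. The region to be determined is the diamond
\[
J=J^+(p^-)\cap J^-(p^+),\qquad D=I^+(p^-)\cap I^-(p^+).
\]

Let $\gamma_v$ be the geodesic with initial vector $v$. By a {\it pair} $(v,w)$ we mean two future-directed causal vectors, $v$ based in $U^-$ and $w$ based in $U^+$. Its {\it rays} are $\{\gamma_v(r):r\geq0\}$ and $\{\gamma_w(r):r\leq0\}$. The {\it direct} and the {\it broken} relations are
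\begin{align*}
\cL&=\{(v,w):\ w\text{ is a positive multiple of }\dot\gamma_v(r)\text{ for some }r\geq0\},\\
R&=\{(v,w):\ \text{the two rays intersect}\}.
\end{align*}
A pair is {\it simple} if its rays have exactly one common point, this point is not a base point of $v$ or $w$, and the rays are not tangent there. The common point is the {\it vertex} of the pair.

We compare two spacetimes $(M_j,g_j)$, $j=1,2$. Throughout, both contain $U=U^-\cup U^+$ as an open subset, they induce the same metric and time orientation on $U$, and both satisfy (\ref{long}). An index $j$ refers to $M_j$. The main result is the following.

\begin{theorem}\label{main}
Assume that $\cL_1$ and $\cL_2$ contain the same null pairs, and that every null pair that is simple in $M_1$ belongs to $R_2$. Then there is a conformal diffeomorphism $\Phi:D_1\to D_2$ that is the identity near $\mu^\pm\cap D_1$.

If also every timelike pair that is simple in $M_1$ belongs to $R_2$, then $\Phi$ is an isometry.
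\end{theorem}

In particular, $\cL$ and $R$ determine $(D,g)$. Nothing is assumed about conjugate points, cut points or topology, and only an inclusion between the broken relations is required.

There are two difficulties. First, the data contain no lengths, so the distance functions used in \cite{KLU1} are not available. We obtain focusing instead from the conserved one-form that gives the space of light rays its contact structure \cite{Lo}. Second, two rays may meet several times, and the data do not say where. We locate the intersection by considering a smallest diamond for which the theorem could fail. The proofs are in Sections 2 and 3.

\subsection{Application: Linear Boltzmann equation}

The linear Boltzmann equation describes radiation or a dilute gas moving through a medium. The recovery of its coefficients in a known geometry is studied in e.g.\ \cite{CS,McD}. For an unknown time-independent metric, see \cite{AY,KLU1}, where the geometry is simple and the measurements surround the unknown region.

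Let $T$ be a future-directed unit timelike vector field, and let $E(p)=-g(p,T)$ be the energy of $p\in TM$. The phase space $\cP\to M$ is one of the following bundles of future-directed vectors:
\begin{itemize}
\item[(a)] all null vectors;
\item[(b)] the null vectors with $E(p)=1$;
\item[(c)] the mass shell $g(p,p)=-m^2$, $m>0$;
\item[(d)] all timelike vectors.
\end{itemize}
We call (a), (b) {\it massless} and (c), (d) {\it massive}. Let $X$ be the geodesic vector field on $\cP$. In case (b), the null geodesics are reparametrized to keep $E=1$, and $T|_U$ is assumed known. Let $dp$ be the Lorentz invariant measure on the fibers, or the spherical measure in case (b). The equation is
\begin{equation}\label{boltz}
Xu(x,p)+\sigma(x,p)u(x,p)=\int_{\cP_x}k(x,p,p')u(x,p')\,dp'+f(x,p).
\end{equation}
The attenuation $\sigma$ and the scattering kernel $k$ are real Borel functions. We assume that the collision rates are locally bounded, that is, for $x$ in any compact set $Q$,
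\begin{equation}\label{rates}
|\sigma(x,p)|+\int_{\cP_x}|k(x,p',p)|\,dp'\leq C_Q\,E(p).
\end{equation}
Let $u^f$ be the causal solution of (\ref{boltz}), see Section 3.1. The measurement map is
\[
Af=u^f|_{\cP U^+},\qquad f\in C_0^\infty(\cP U^-),
\]
where $\cP U^\pm$ is the part of $\cP$ over $U^\pm$.

We say that $k$ is {\it non-degenerate} if there is no non-empty open set of triples (point, direction, direction) such that $k$ vanishes for almost all $(x,p,p')$ representing these triples. This holds if $k\neq0$ almost everywhere. The kernel may be large and may change sign.

\begin{theorem}\label{transport}
Let $(M_j,g_j,\sigma_j,k_j)$, $j=1,2$, have phase spaces of the same type and satisfy (\ref{rates}). Assume that $k_1$ is non-degenerate and that $A_1=A_2$. Then there is a conformal diffeomorphism $\Phi:D_1\to D_2$ that is the identity near $\mu^\pm\cap D_1$. In the massive cases $\Phi$ is an isometry.
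\end{theorem}

In the massless cases a conformal change of $g$ outside $U$ can be absorbed in $\sigma$ and $k$, so the conformal factor cannot be found. Some scattering is also necessary. Indeed, let $g=-dt^2+h$, where $h$ is a Cartan--Hadamard metric containing a given flat ball $B$, and let $U^\pm=\R\times B$. No geodesic returns to $U^+$, so for $\sigma=k=0$ all such $h$ give the same data.

For $g=-dt^2+h$ on $\R\times N$ and $T=\p_t$, case (b) is the radiative transfer equation on the Riemannian manifold $(N,h)$.

\begin{theorem}\label{static}
Let $(N_j,h_j)$ be complete connected Riemannian manifolds of dimension $n\geq2$. Consider case (b) with $U^\pm=\R\times V^\pm$, where $V^-,V^+$ are any non-empty open sets, and $V^-\cup V^+$ is common to $N_1$ and $N_2$ with the same metric. If $k_1$ is non-degenerate and $A_1=A_2$, then there is an isometry $\phi:N_1\to N_2$.

If, moreover, $\sigma_j$ and $k_j$ are $C^1$ functions of the point of $N_j$ only, then $\sigma_1=\sigma_2\circ\phi$ and $k_1=k_2\circ\phi$.
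\end{theorem}

For comparison, uniqueness for the wave equation with disjoint sources and receivers is proved in \cite{LO} under a spectral condition on the manifold.

\section{Proof of Theorem \ref{main}}

\subsection{Auxiliary lemmata}

We use the following standard facts. For (F1)--(F3) see \cite{BEE,ON}, and for (F4) see \cite{Ko}.

\begin{itemize}
\item[(F1)] The relation $\leq$ is closed and $\ll$ is open. Each of $x\leq y\ll z$ and $x\ll y\leq z$ implies $x\ll z$. The set $J^+(Q)\cap J^-(Q')$ is compact for compact $Q,Q'$. An inextendible causal geodesic is embedded and leaves every compact set in both directions.
\item[(F2)] If $x\leq y$, $x\neq y$ and $x\not\ll y$, then every causal curve from $x$ to $y$ is a null geodesic up to parametrization. Two of its points can be conjugate only if they are $x$ and $y$.
\item[(F3)] Along a causal geodesic, the points conjugate to a given point are isolated.
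\item[(F4)] A {\it conformal map}, by which we mean a smooth conformal local diffeomorphism, preserves unparametrized null geodesics. As $1+n\geq3$, its germs along a connected set are determined by its germ at one point.
\end{itemize}

If $(v_i,w_i)\to(v,w)$, then by (F1) any common points of the rays of $(v_i,w_i)$ have a subsequence that converges, together with the affine parameters, to a common point of the rays of $(v,w)$. In particular, $\cL$ and $R$ are closed.

\begin{lemma}\label{stable}
(i) Let $(v,w)$ be simple with vertex $x$. Then every pair in $R$ close enough to $(v,w)$ is simple, and its vertex is close to $x$.

(ii) Let $(v,w)\in\cL$ be a null pair and $\gamma$ the geodesic segment between its base points. Let $S$ be a compact set of interior points of $\gamma$, none of which is conjugate to a point of $\gamma$. If $(\tilde v,\tilde w)\notin\cL$ is close enough to $(v,w)$ and its rays meet close enough to $S$, then it is simple.
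\end{lemma}

\pf (i) All common points of the perturbed rays are close to $x$. There the rays are not tangent, and two distinct geodesics in a convex neighborhood meet at most once.

(ii) The rays are nowhere tangent, since $(\tilde v,\tilde w)\notin\cL$. If the claim fails, there are pairs outside $\cL$ that converge to $(v,w)$ and have common points $x_i\neq z_i$, with $x_i\to x\in S$ and $z_i\to z\in\gamma$. Write $z_i=\exp_{x_i}a_i=\exp_{x_i}b_i$, where $a_i$ is tangent to the first ray and $b_i$ to the second. Both vectors converge to the vector $a$ tangent to $\gamma$ with $\exp_xa=z$. As $z$ is not conjugate to $x$, the map $(x',a')\mapsto(x',\exp_{x'}a')$ is injective near $(x,a)$. Hence $a_i=b_i\neq0$ for large $i$, and the rays are tangent, a contradiction.
\proofbox

For $x\in J$ we define the emission and observation times, as in \cite{KLU2}, by
\[
f^-(x)=\max\{s:\ \mu^-(s)\leq x\},\qquad f^+(x)=\min\{t:\ x\leq\mu^+(t)\}.
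\]
They are continuous by (F1), and non-decreasing along future-directed causal curves. By (\ref{long}), $f^-<1$ and $f^+>0$. Therefore
\begin{equation}\label{optimal}
\mu^-(f^-(x))\not\ll x,\qquad x\not\ll\mu^+(f^+(x)).
\end{equation}
By (F2) there is a null geodesic from $\mu^-(f^-(x))$ to $x$. Any such geodesic is called an {\it incoming leg} of $x$. It reduces to a point if $x\in\mu^-$. An {\it outgoing leg} is a null geodesic from $x$ to $\mu^+(f^+(x))$.

\begin{lemma}\label{legs}
Let $x\in J\setminus(\mu^-\cup\mu^+)$ have incoming leg $\alpha$ and outgoing leg $\beta$. Let $(v,w)$ be a pair tangent to $\alpha$ and $\beta$ at interior points. If $\alpha\cup\beta$ has a corner at $x$, then $(v,w)$ is simple. Otherwise $x$ is not conjugate to any interior point of the geodesic $\alpha\cup\beta$. In both cases there are simple null pairs with vertex $x$ arbitrarily close to $(v,w)$.
\end{lemma}

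\pf Assume that there is a corner and that the rays have another common point $z$. If $z$ comes after $x$, follow the first ray from $x$ to $z$ and then $\beta$ to its end. This path has a corner at $z$, which contradicts (\ref{optimal}) and (F2). The case when $z$ comes before $x$ is symmetric.

If there is no corner, the second claim follows by applying (F2) to $\alpha$ and to $\beta$. To obtain a simple pair, turn the outgoing null direction at $x$ slightly and use Lemma \ref{stable}(ii).
\proofbox

\subsection{Families of intersecting null geodesics}

From now on the hypotheses of the first part of Theorem \ref{main} are in force. We often use the following consequence of (F4). Suppose that a conformal map into $M_2$ is defined near a null geodesic segment of $M_1$ and is the identity near an end point lying in $U$. Then it takes each nearby null geodesic to the geodesic of $M_2$ that has the same tangent vector near that end point. We call the germ of the map at the other end the {\it continuation of the identity} along the segment. It is unique by (F4).

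The next lemma is our counterpart of the focusing theorem of \cite{KLU1}.

\begin{lemma}\label{focus}
Let a null pair $(v,w)$ be simple in both $M_1$ and $M_2$, with vertices $x$ and $y$. Then there is a conformal diffeomorphism $\Psi$ from a neighborhood of $x$ onto a neighborhood of $y$ with the following property. Every null pair near $(v,w)$ that is simple in $M_1$, with vertex $\tilde x$, is simple in $M_2$, with vertex $\Psi(\tilde x)$.
\end{lemma}

\pf Up to scaling, the null pairs near $(v,w)$ that are simple in $M_1$ are parametrized by their vertex $\tilde x$ and two null vectors $a,b$ at $\tilde x$, through
\[
\tilde v=\dot\gamma_a(-1),\qquad \tilde w=\dot\gamma_b(1).
\]
These pairs belong to $R_2$. By Lemma \ref{stable}(i) they are simple in $M_2$, and their vertex $\tilde y=\tilde y(\tilde x,a,b)$ in $M_2$ is continuous in the parameters.

Let $a_2,b_2$ be the velocities at $\tilde y$ of the $M_2$-geodesics of $\tilde v,\tilde w$. They are linearly independent. So two suitable coordinate components of the equation $\gamma_{\tilde v}(r)=\gamma_{\tilde w}(r')$ in $M_2$ determine $(r,r')$ by the implicit function theorem. Hence $\tilde y$ is smooth.

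If $Y$ is the variation field of a family of null geodesics, then $g(\dot\gamma,Y)$ is constant along $\gamma$. It does not change when a multiple of $\dot\gamma$ is added to $Y$. At the base points of $\tilde v$ and $\tilde w$ this quantity is the same for $M_1$ and $M_2$. Thus, as one-forms on the parameter space,
\begin{equation}\label{contact}
g_1(a,d\tilde x)=g_2(a_2,d\tilde y),\qquad g_1(b,d\tilde x)=g_2(b_2,d\tilde y).
\end{equation}

Vary $a$ alone. Then $d\tilde x=0$ and $\tilde w$ is fixed, so $d\tilde y$ is a multiple of $b_2$. Non-parallel null vectors are never orthogonal, so the first equation in (\ref{contact}) gives $d\tilde y=0$. The same holds when $b$ alone varies. Hence $\tilde y=\Psi(\tilde x)$ for a smooth map $\Psi$.

Now (\ref{contact}) says that the transpose of $d\Psi$ takes $a_2^\flat$ to $a^\flat$, for all $a$ in an open part of the null cone. These covectors $a^\flat$ span the cotangent space, so $d\Psi$ is invertible. Moreover, the quadratic form dual to $\Psi^*g_2$ vanishes on an open part of the cone of $g_1$-null covectors. As $1+n\geq3$, it is a multiple of the form dual to $g_1$. The signature shows that the factor is positive.
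\proofbox

We also need to treat a point whose two legs form an unbroken geodesic.

\begin{lemma}\label{straight}
Let $\gamma_1$ be a null geodesic of $M_1$ from a point of $\mu^-$ to a point of $\mu^+$, and let $\gamma_2$ be the geodesic of $M_2$ with the same end points and end directions. Let $S_j\subset\gamma_j$ be a compact interval of interior points, none of which is conjugate to an interior point of $\gamma_j$. Assume that a conformal map $\Phi$ is defined near $\gamma_1\setminus S_1$, is the identity near both end points, and maps the two components of $\gamma_1\setminus S_1$ onto those of $\gamma_2\setminus S_2$.

Then the germs of $\Phi$ along $\gamma_1\setminus S_1$ extend to a conformal map near $\gamma_1$, which takes $S_1$ bijectively onto $S_2$.
\end{lemma}

\pf Choose a pair $(v,w)$ tangent to $\gamma_1$ at interior points so close to the ends that $\Phi$ is the identity near the two end arcs. Every null geodesic $\ell$ of $M_1$ close to $\gamma_1$ has tangent vectors close to $v$ and $w$. By the equality of the direct relations, these are tangent to a single geodesic $\ell_2$ of $M_2$. Near any given point of $\gamma_1\setminus S_1$, the map $\Phi$ takes $\ell$ to $\ell_2$ when $\ell$ is close enough to $\gamma_1$.

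Let $\tilde x$ be close to $S_1$, and let $\ell\neq\ell'$ be null geodesics through $\tilde x$ close to $\gamma_1$. Take $\tilde v$ near $v$ tangent to $\ell$, and $\tilde w$ near $w$ tangent to $\ell'$. By Lemma \ref{stable}(ii) the pair $(\tilde v,\tilde w)$ is simple in $M_1$. Therefore it lies in $R_2\setminus\cL_2$.

Its rays in $M_2$ can meet only close to $S_2$. Otherwise there would be a sequence of such pairs, with $\ell,\ell'\to\gamma_1$ and $\tilde x\to S_1$, whose meeting points converge to $\Phi(z)$ for some $z\in\gamma_1\setminus S_1$. The rays in $M_1$ would then meet near $z$ as well as at $\tilde x$, although the pairs are simple. By Lemma \ref{stable}(ii), $(\tilde v,\tilde w)$ is thus simple in $M_2$.

Its vertex in $M_2$ is the point of $\ell_2\cap\ell_2'$ near $S_2$, which is symmetric in $\ell,\ell'$. By Lemma \ref{focus}, it is locally independent of $\ell,\ell'$ when $\tilde x$ is fixed. The null directions at $\tilde x$ range over a ball of dimension $n-1\geq1$, and the space of unordered pairs of distinct points of a ball is connected. So the vertex is a function $\Psi(\tilde x)$. By Lemma \ref{focus}, $\Psi$ is a conformal map near $S_1$.

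Let $z\in\gamma_1\setminus S_1$ be in the domain of $\Psi$. If $\tilde x$ is near $z$ and $\ell,\ell'$ are close enough to $\gamma_1$, then $\Phi(\tilde x)$ lies on both rays in $M_2$. Hence $\Phi=\Psi$ near $z$, and the two maps fit together near $\gamma_1$. The resulting map immerses $\gamma_1$ in $\gamma_2$ and fixes the ends. So it is a bijection between them, and it takes $S_1$ onto $S_2$.
\proofbox

\subsection{Reconstruction of the conformal structure}

For $s,t\in[0,1]$, put
\[
J_j(s,t)=J^+(\mu^-(s))\cap J^-(\mu^+(t))=\{x\in J_j:\ f^-(x)\geq s,\ f^+(x)\leq t\}.
\]
This set is compact and connected, and it is non-empty exactly when $\mu^-(s)\leq\mu^+(t)$. The latter holds if and only if $\mu^-(s)$ equals $\mu^+(t')$, or is joined to it by a future-directed null geodesic, for some $t'\leq t$. Also, $\mu^-(s)\ll\mu^+(t)$ if and only if $\mu^-(s)\leq\mu^+(t')$ for some $t'<t$. So the relations $\leq$ and $\ll$ from $\mu^-$ to $\mu^+$ are the same in $M_1$ and $M_2$.

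We call $(s,t)$ {\it good} if there is a conformal diffeomorphism from a neighborhood of $J_1(s,t)$ onto a neighborhood of $J_2(s,t)$ that is the identity near $\mu^\pm\cap J_1(s,t)$. Empty diamonds count as good. Such a map and its inverse preserve causal curves. Hence it takes $J_1(s',t')$ onto $J_2(s',t')$ for all $s'\geq s$, $t'\leq t$, and it preserves $f^\pm$ on $J_1(s,t)$.

\begin{lemma}\label{glue}
Assume that a germ $\Phi_x$ of a conformal map is assigned to each $x\in J_1(s,t)$, so that
\begin{itemize}
\item[(1)] $\Phi_x$ is the continuation of the identity along every incoming leg of $x$;
\item[(2)] $\Phi_x$ is the identity if $x\in\mu^-\cup\mu^+$;
\item[(3)] $x\mapsto\Phi_x(x)$ is a bijection from $J_1(s,t)$ onto $J_2(s,t)$.
\end{itemize}
Then $(s,t)$ is good.
\end{lemma}

\pf Let $x_i\to x$ in $J_1(s,t)$. Along a subsequence, incoming legs of $x_i$ converge to an incoming leg $\alpha$ of $x$. The map that continues the identity along $\alpha$ also continues it along these legs for large $i$. By (1), $\Phi_{x_i}$ is then the germ at $x_i$ of a fixed representative of $\Phi_x$.

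Thus the germs form a continuous section of the sheaf of conformal maps over the compact set $J_1(s,t)$. Such a section extends to a neighborhood, so the germs come from one conformal map. A local diffeomorphism that is injective on a compact set is injective near it. Hence (2) and (3) give the claim.
\proofbox

\begin{theorem}\label{allgood}
Every $(s,t)\in[0,1]^2$ is good.
\end{theorem}

\pf
\step1 Being good is an open condition. Indeed, for $(s',t')$ close to $(s,t)$, the sets $J_j(s',t')$ and $\mu^\pm\cap J_1(s',t')$ lie in any prescribed neighborhoods of $J_j(s,t)$ and $\mu^\pm\cap J_1(s,t)$, by (F1). So if the theorem fails, there is an $(s,t)$ that is not good and for which $t-s$ is minimal. Then
\begin{equation}\label{smaller}
(s',t')\text{ is good whenever }s'\geq s,\ t'\leq t,\ (s',t')\neq(s,t).
\end{equation}
We will construct germs as in Lemma \ref{glue}, which is a contradiction.

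\step2 Assume first that $\mu^-(s)\not\ll\mu^+(t)$. If these two points coincide, the diamonds consist of that point and the identity map suffices.

Otherwise, by (F2), $J_j(s,t)$ is the union of the null geodesics from $\mu^-(s)$ to $\mu^+(t)$. These geodesics meet each other, and the curves $\mu^\pm$, only at their end points. They correspond bijectively in $M_1$ and $M_2$, by the equality of the direct relations.

Apply Lemma \ref{straight} to each of them. Take for $S_j$ the complement of two short end arcs, and for $\Phi$ the identity. The condition on conjugate points holds by (F2). The resulting germs satisfy (1)--(3).

\step3 In the rest of the proof $\mu^-(s)\ll\mu^+(t)$. Let
\[
K_j=\{x\in J_j(s,t):\ f^-(x)=s,\ f^+(x)=t\},\qquad W_j=J_j(s,t)\setminus K_j.
\]
The set $K_j$ is compact and does not meet $\mu^\pm$. Each point of $W_j$ has a relative neighborhood in $J_j(s,t)$ that is contained in one of the smaller diamonds of (\ref{smaller}).

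The intersection of two such diamonds is again a diamond. If it is non-empty, it is connected and contains a point of $\mu^-$. By (F4), the maps given by (\ref{smaller}) therefore have the same germs on it. They define a conformal map $\Phi$ along $W_1$, which is a bijection $W_1\to W_2$ and preserves $f^\pm$. Its germs satisfy (1) and (2), because the legs of $x$ lie in $J_1(f^-(x),f^+(x))$.

\step4 Let $x\in K_1$, with legs $\alpha$ and $\beta$. The part $\alpha^\circ=\alpha\cap W_1$ is a half-open initial arc, on which $f^-=s$ and $f^+$ tends to $t$. Its image $\Phi(\alpha^\circ)$ is an initial arc of the $M_2$-geodesic with the same initial direction, and it stays in a compact set. So it has an end point $y_\alpha$, which is the first point of that geodesic in $K_2$. In the same way, $\beta^\circ=\beta\cap W_1$ is a final arc, and its image starts from a point $y_\beta\in K_2$.

We claim that the continuations of the identity along $\alpha$ and, backwards, along $\beta$ exist and give the same germ at $x$, with value in $K_2$.

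Suppose that $\gamma_1=\alpha\cup\beta$ is an unbroken geodesic, and let $\gamma_2$ be its counterpart in $M_2$. Since $f^\pm$ are monotone, $S_j=\gamma_j\cap K_j$ is an interval, and $S_2$ runs from $y_\alpha$ to $y_\beta$. The hypotheses of Lemma \ref{straight} hold by Lemma \ref{legs}. This proves the claim and shows that $S_1$ is mapped onto $S_2$.

Suppose next that $\alpha\cup\beta$ has a corner. By (F2), $\alpha^\circ=\alpha\setminus\{x\}$ and $\beta^\circ=\beta\setminus\{x\}$. Choose a pair $(v,w)$ tangent to the legs at interior points so close to $\mu^-(s)$ and $\mu^+(t)$ that $\Phi$ is the identity near the two end arcs. By Lemma \ref{legs} it is simple in $M_1$, so it lies in $R_2\setminus\cL_2$.

Let $z$ be a common point of its rays in $M_2$. If $z$ came after $y_\alpha$ on the first ray, there would be a causal path from $y_\alpha$ to $\mu^+(t)$ with a corner at $z$. This is impossible for a point of $K_2$. Hence $z$ lies at or before $y_\alpha$, and $f^-(z)=s$. Similarly $z$ lies at or after $y_\beta$ on the second ray, and $f^+(z)=t$. Thus $z\in K_2$, which forces $z=y_\alpha=y_\beta$. So $(v,w)$ is simple in $M_2$, and Lemma \ref{focus} gives a conformal map $\Psi$ near $x$ with $\Psi(x)=z$.

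Take $x'\in\alpha^\circ$ close to $x$, a point $\tilde x$ close to $x'$, and two null geodesics through $\tilde x$ close to $\alpha$. The two corresponding geodesics of $M_2$ are distinct, and each contains both $\Phi(\tilde x)$ and $\Psi(\tilde x)$. These points lie in a small convex neighborhood of $z$, so they are equal. Hence $\Psi=\Phi$ near $x'$. The same argument applies along $\beta$, and the claim follows.

The legs $\alpha$ and $\beta$ can be changed one at a time, so the germ at $x$ does not depend on either. We denote it by $\Phi_x$ and put $\Phi(x)=\Phi_x(x)$. Now (1) and (2) hold on $J_1(s,t)$, and $\Phi(K_1)\subset K_2$.

\step5 We show that $\Phi:K_1\to K_2$ is onto. Let $y\in K_2$ have legs $\alpha_2,\beta_2$, and let $y_0$ be the first point of $\alpha_2$ in $K_2$. Apply the beginning of Step 4 to $\Phi^{-1}$. It shows that the $M_1$-geodesic with the same initial direction has a first point $x$ in $K_1$, and then $\Phi(x)=y_0$.

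If $y\neq y_0$, then $\alpha_2\cup\beta_2$ has no corner at $y$, since $y_0\not\ll\mu^+(t)$. Its counterpart in $M_1$ is an unbroken geodesic through $x$. By Step 4, $y\in S_2=\Phi(S_1)$.

\step6 It remains to show that $\Phi$ is injective on $K_1$. Let $\Phi(x)=\Phi(x')=y$. Take an incoming leg $\alpha$ of $x$ and an outgoing leg $\beta$ of $x'$. Their images are null geodesics ending and starting at $y$.

If the images form an unbroken geodesic, then $\alpha$ and $\beta$ lie on its counterpart $\gamma_1$. As $\Phi$ is injective on $\gamma_1$, we get $x=x'$.

If they form a corner, take $z\in\alpha\setminus\{x\}$ and $z'\in\beta\setminus\{x'\}$. By (F2), a timelike curve joins $\Phi(z)$ to $\Phi(z')$. Each of its points is in $I^+(\mu^-(s))$ or in $I^-(\mu^+(t))$, so the curve lies in $W_2$. In particular $z,z'\in W_1$, and pulling the curve back gives $z\ll z'$. Letting $z\to x$ and $z'\to x'$, we obtain $x\leq x'$.

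Thus $x\leq x'$ in both cases. By symmetry $x'\leq x$, so $x=x'$. This proves (3).
\proofbox

Taking $(s,t)=(0,1)$ and restricting to $D_1$ proves the first part of Theorem \ref{main}.

\subsection{Reconstruction of the conformal factor}

The last step is the observation of Weyl \cite{We} that light rays and free fall together fix the metric. Nearly lightlike particles are used for a similar purpose in \cite{IU}.

Identify $D_1$ and $D_2$ by $\Phi$, so that $g_2=c^2g_1$ on $D$, with $c=1$ near $\mu^\pm\cap D$. Assume the second hypothesis of Theorem \ref{main}. By Lemma \ref{stable}(i), every simple causal pair of $M_1$ is a limit of simple timelike pairs, so it belongs to $R_2$.

Let $x\in D\setminus(\mu^-\cup\mu^+)$. By Lemma \ref{legs} there is a simple null pair $(v,w)$ of $M_1$ with vertex $x$, based in the part of $D$ where $\Phi$ is the identity. Causal curves between points of $D$ stay in $D$, and the two metrics have the same null geodesics there. So $(v,w)$ is also simple in $M_2$, with the same vertex.

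Let $\alpha$ be a timelike $g_1$-geodesic through $x$ that has a tangent vector $\tilde v$ close to $v$. Let $\alpha_2$ be the $g_2$-geodesic of $\tilde v$, and let $\tilde x\in\alpha$ be close to $x$. Every null geodesic through $\tilde x$ that is close to $\gamma_w$ forms with $\alpha$ a simple pair of $M_1$. Hence it meets $\alpha_2$, and by Lemma \ref{stable}(i) it does so near $x$.

Near $x$, the timelike curve $\alpha_2$ meets each half of the light cone of $\tilde x$ at most once. It can therefore meet infinitely many null geodesics through $\tilde x$ only by passing through $\tilde x$. Thus $\alpha$ is an unparametrized $g_2$-geodesic near $x$.

The two Levi-Civita connections satisfy
\[
\nabla^{g_2}_aa-\nabla^{g_1}_aa=2\,d\log c\,(a)\,a-g_1(a,a)\operatorname{grad}_{g_1}\log c.
\]
So $\operatorname{grad}_{g_1}\log c$ at $x$ is parallel to every $a$ in an open set of timelike vectors, and it must vanish. If $D$ is non-empty, it is connected and meets $\mu^-$, so $c=1$. Theorem \ref{main} is proved.
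\proofbox

\section{Proofs for the linear Boltzmann equation.}

\subsection{Collision series}

Let $\pi:\cP\to M$ be the projection, $\varphi_s$ the flow of $X$, and $d\lambda=dV_g\,dp$. We identify a function $u$ with the measure $u\lambda$. For $z\in\cP$, put
\[
e(z,s)=\exp\Big(-\int_0^s(\sigma-\operatorname{div}_\lambda X)(\varphi_rz)\,dr\Big)>0.
\]
The divergence is zero except in case (b), where it is bounded over compact sets. Define signed measures on $\cP$ by
\begin{align*}
\nu_0(z)&=\int_{s>0} e(z,s)\,\delta_{\varphi_sz}\,ds,\\
\nu_{i+1}(z)&=\int_{\cP}\Big(\int_{\cP_x}k(x,p',p)\,\nu_0(x,p')\,dp'\Big)\,\nu_i(z)(dx,dp).
\end{align*}
Thus $\nu_i(z)$ describes the particles that start in the state $z$ and collide $i$ times.

Let $\tau$ be a smooth temporal function \cite{BS}, and let $Q,Q'\subset M$ be compact. All trajectories from $Q$ to $Q'$ stay over the compact set $J^+(Q)\cap J^-(Q')$. There $d\tau$ is comparable to $E\,ds$ along trajectories, and $\tau$ varies by at most some constant $\tau_0$. Use (\ref{rates}) and integrate over the ordered values of $\tau$ at the collisions. This gives
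\[
\int_{\pi^{-1}(Q')}E\,d|\nu_i(z)|\leq C\,\frac{(C\tau_0)^{i+1}}{(i+1)!},\qquad \pi z\in Q.
\]
Hence $\nu(z)=\sum_i\nu_i(z)$ converges locally in total variation. The causal solution of (\ref{boltz}) is the sum of the Duhamel iteration, namely
\begin{equation}\label{solution}
u^f\lambda=\int_\cP f(z)\,\nu(z)\,d\lambda(z).
\end{equation}

\subsection{Singularities of the terms in the collision series}

Separating the first two terms of the series by their singularities goes back to Choulli and Stefanov \cite{CS}. The following measure-theoretic form of their idea allows conjugate points and rough coefficients.

\begin{lemma}\label{singular}
For every $z\in\cP$:
\begin{itemize}
\item[(i)] $\nu_i(z)$ is absolutely continuous with respect to $\lambda$ for $i\geq2$;
\item[(ii)] $\nu_1(z)$ is singular with respect to $\lambda$, and $|\nu_1(z)|$ gives no mass to any integral curve of $X$.
\end{itemize}
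\end{lemma}

\pf (i) Fix the position $x_0$ of the next-to-last collision. The final state is
\[
F(p_0,s_0,p_1,s_1)=\varphi_{s_1}(x_1,p_1),\qquad x_1=\pi\varphi_{s_0}(x_0,p_0),
\]
where $p_0\in\cP_{x_0}$, $p_1\in\cP_{x_1}$ and $s_0,s_1>0$. The measure $\nu_i(z)$ is a superposition, over $x_0$, of images under $F$ of absolutely continuous measures. So it suffices to show that $F$ is a submersion almost everywhere. By (F3) we may assume that $x_1$ is not conjugate to $x_0$.

In the massive cases, $(p_0,s_0)\mapsto x_1$ is then a submersion into $M$, and so $F$ is a submersion. In the massless cases it is locally a submersion onto a null hypersurface $H$, a piece of the light cone of $x_0$. The only null direction tangent to $H$ at $x_1$ is that of its generator. For all other $p_1$, which form a set of full measure, $X$ is transversal to $\pi^{-1}(H)$ at $(x_1,p_1)$. Again $F$ is a submersion.

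(ii) The measure $\nu_1(z)$ is carried by the image of the smooth map
\begin{equation}\label{once}
(s,p',s')\mapsto\varphi_{s'}(\pi\varphi_sz,p').
\end{equation}
Its domain has dimension $2+\dim\cP_x$, while $\dim\cP=1+n+\dim\cP_x$. As $n\geq2$, the image is a null set. Finally, a given integral curve of $X$ passes over the point $\pi\varphi_sz$ at most once. So for each $s$, at most one $p'$ leads to a state on that curve, and this is a null set in the fiber.
\proofbox

\subsection{Determination of the two relations}

\noindent{\bf Proof of Theorem \ref{transport}.} We indicate the manifold by a superscript. Test (\ref{solution}) against a countable dense family of continuous functions with compact support in $\cP U^+$. From $A_1=A_2$ we get $\nu^1(z)=\nu^2(z)$ on $\cP U^+$ for almost every $z\in\cP U^-$.

Fix such a $z$. Let $\Gamma\subset\cP U^+$ consist of the states on the forward trajectory of $z$ in $M_1$ or in $M_2$. It is a countable union of arcs, each of which is an integral curve of $X$ in both manifolds. By Lemma \ref{singular}, on $\cP U^+$ the measure $\nu_0^j(z)$ is the restriction of $\nu^j(z)$ to $\Gamma$, and $\nu_1^j(z)$ is the singular part of the remainder. Therefore, for almost every $z\in\cP U^-$,
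\begin{equation}\label{equal}
\nu_0^1(z)=\nu_0^2(z),\qquad \nu_1^1(z)=\nu_1^2(z)\qquad\text{on }\cP U^+.
\end{equation}

The support of $\nu^j_0(z)$ is the forward trajectory of $z$. The directions of the states $z$ satisfying (\ref{equal}) are dense among the null directions over $U^-$ in the massless cases, and among the causal directions in the massive cases. Since $U^+$ is open and the direct relations are closed, $\cL_1$ and $\cL_2$ contain the same null pairs.

Next let $(v,w)$ be simple in $M_1$. We take it to be null in the massless cases and timelike in the massive cases. Let $O\subset\cP U^-$ and $O'\subset\cP U^+$ consist of the states whose base points and directions lie in small open neighborhoods of those of $v$ and $w$. By Lemma \ref{stable}(i), the rays of a pair in $O\times O'$ meet at most once in $M_1$. Hence, for $z\in O$, the map (\ref{once}) is injective on the preimage of $O'$, and no cancellation occurs. Writing $\varphi_sz=(x,p)$, we get
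\begin{equation}\label{variation}
|\nu_1^1(z)|(O')=\int e_1(z,s)\,|k_1(x,p',p)|\,e_1((x,p'),s')\,ds\,dp'\,ds',
\end{equation}
where the integral is over that preimage.

The admissible $(z,s,p',s')$, with $z\in O$, form a non-empty open set. The map $(z,s,p',s')\mapsto(x,p',p)$ is a submersion, and its image contains all representatives of an open set of points and pairs of directions. Since $k_1$ is non-degenerate, Fubini's theorem shows that (\ref{variation}) is positive for a set of $z\in O$ of positive measure.

For one of these $z$, (\ref{equal}) holds, so $\nu_1^2(z)$ is non-zero on $O'$. Thus some pair in $O\times O'$ belongs to $R_2$. We shrink $O$ and $O'$ and use that $R_2$ is closed, obtaining $(v,w)\in R_2$. In the massive cases the same follows for simple null pairs, since they are limits of simple timelike pairs. Theorem \ref{main} now applies.
\proofbox

\subsection{Time-independent metrics}

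\noindent{\bf Proof of Theorem \ref{static}.} The spacetimes $\R\times N_j$ are globally hyperbolic. Choose $x^\pm\in V^\pm$ and $p^\pm=(\pm r,x^\pm)$. Sufficiently long segments of the lines $\R\times\{x^\pm\}$ satisfy (\ref{long}) in both spacetimes. As $r\to\infty$, the diamonds exhaust $\R\times N_j$. By (F4), the maps given by Theorem \ref{transport} combine into a conformal diffeomorphism $\Phi:\R\times N_1\to\R\times N_2$ that is the identity near both lines.

Again by (F4), $\Phi$ commutes with time translations, since it does so near $(0,x^-)$. Hence $\Phi_*\p_t=\p_t$. This field has unit length in both metrics, so $\Phi$ is an isometry and preserves $dt$. It follows that $\Phi(t,x)=(t,\phi(x))$ for an isometry $\phi$, which is the identity near $x^\pm$.

For the second claim, identify $N_1$ and $N_2$ by $\phi$, and shrink $V^\pm$ so that $\phi$ is the identity on them. Let $x\neq x^\pm$ satisfy $k_1(x)\neq0$. Such points are dense. By Lemma \ref{legs}, $(0,x)$ is the vertex of a simple pair.

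Near this pair both measures $\nu^j_1(z)$ are images of densities under the same injective map (\ref{once}). By (\ref{equal}) and continuity, the densities agree. That is,
\begin{equation}\label{density}
k_1(\tilde x)\exp\Big(-\int_{\alpha\cup\beta}\sigma_1\Big)=k_2(\tilde x)\exp\Big(-\int_{\alpha\cup\beta}\sigma_2\Big)
\end{equation}
for all broken geodesics $\alpha\cup\beta$ of $N_1$ close to the given one, where $\tilde x$ is the breaking point.

Put $\rho=\sigma_1-\sigma_2$. Keeping $\beta$ fixed in (\ref{density}), we see that $\int_\alpha\rho$ depends only on the end point $\tilde x$ of $\alpha$. Call this $C^1$ function $B(\tilde x)$. Prolonging $\alpha$ gives $dB(\theta)=\rho(x)$ for all $\theta$ in an open subset of the unit sphere at $x$. Such a set is not contained in an affine hyperplane, so $dB=0$ at $x$ and $\rho(x)=0$. By continuity $\sigma_1=\sigma_2$ everywhere. Then (\ref{density}) gives $k_1=k_2$ on a dense set, and hence everywhere.
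\proofbox

\begin{thebibliography}{99}

\bibitem{AY} Y. Assylbekov, Y. Yang, An inverse radiative transfer in refractive media equipped with a magnetic field, arXiv:1309.7981.

\bibitem{BKLL} T. Balehowsky, A. Kujanp\"a\"a, M. Lassas, T. Liimatainen, An inverse problem for the relativistic Boltzmann equation, Comm. Math. Phys. 396 (2022); arXiv:2011.09312.

\bibitem{BEE} J. Beem, P. Ehrlich, K. Easley, Global Lorentzian Geometry, 2nd ed., Marcel Dekker, 1996.

\bibitem{BS} A. Bernal, M. S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Comm. Math. Phys. 257 (2005), 43--50.

\bibitem{CS} M. Choulli, P. Stefanov, Inverse scattering and inverse boundary value problems for the linear Boltzmann equation, Comm. Partial Differential Equations 21 (1996), 763--785.

\bibitem{FLO} A. Feizmohammadi, M. Lassas, L. Oksanen, Inverse problems for nonlinear hyperbolic equations with disjoint sources and receivers, Forum Math. Pi 9 (2021), e10.

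\bibitem{HILS} M. de Hoop, J. Ilmavirta, M. Lassas, T. Saksala, A foliated and reversible Finsler manifold is determined by its broken scattering relation, arXiv:2003.12657.

\bibitem{IU} J. Ilmavirta, G. Uhlmann, Breaking the conformal freedom of spacetime with supernova neutrino imaging, arXiv:2112.07543.

\bibitem{Ko} S. Kobayashi, Transformation Groups in Differential Geometry, Springer, 1972.

\bibitem{KLU1} Y. Kurylev, M. Lassas, G. Uhlmann, Rigidity of broken geodesic flow and inverse problems, Amer. J. Math. 132 (2010), 529--562.

\bibitem{KLU2} Y. Kurylev, M. Lassas, G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, Invent. Math. 212 (2018), 781--857.

\bibitem{La} E. Larsson, Broken causal lens rigidity and sky shadow rigidity of Lorentzian manifolds, arXiv:1512.05200.

\bibitem{LO} M. Lassas, L. Oksanen, Inverse problem for the Riemannian wave equation with Dirichlet data and Neumann data on disjoint sets, Duke Math. J. 163 (2014), 1071--1103.

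\bibitem{Lo} R. Low, The space of null geodesics, Nonlinear Anal. 47 (2001), 3005--3017.

\bibitem{McD} S. McDowall, An inverse problem for the transport equation in the presence of a Riemannian metric, Pacific J. Math. 216 (2004), 303--326.

\bibitem{ON} B. O'Neill, Semi-Riemannian Geometry, Academic Press, 1983.

\bibitem{UZ} G. Uhlmann, J. Zhai, Determination of hyperelastic parameters with non-trapping wavespeeds, arXiv:2609.19594.

\bibitem{We} H. Weyl, Zur Infinitesimalgeometrie: Einordnung der projektiven und der konformen Auffassung, Nachr. Ges. Wiss. G\"ottingen (1921), 99--112.

\end{thebibliography}

\end{document}
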